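\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ks}{\kappa_*}
\setlist{itemsep=2pt,topsep=4pt}
\title{Curvature Thresholds for\\ Sparse Network Cournot Competition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study network Cournot games with concave polynomial demands, convex
quadratic costs, at most $h$ firms per market, and at most $k$ markets per
firm. For $h,k\geq2$, not both equal to two, we identify an exact threshold
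$\ks(h,k)$ for the curvature $Qp''(Q)/p'(Q)$ of demand. Below it, an
equilibrium can be approximated to high precision in polynomial time.
\emph{Every} fixed demand curve that exceeds it makes approximation
PPAD-hard at a constant error. The threshold equals the known monotonicity
cutoff when $k\geq h$ and is strictly larger when $k<h$. The case $h=k=2$
is solvable in polynomial time for all demands.

As a consequence we complete the classification of Hajiaghayi and Mahdavi
by adding $k$ to their two parameters, demand degree and market size. Their
three hard cases, which used up to $74$ markets per firm, are hard with
three. With two markets per firm the boundary moves: quartic demands are
tractable with $23$ firms per market and PPAD-hard with $24$.
\end{abstract}

\section{Introduction}

A firm in a network Cournot game sells in several markets and pays one cost
for its whole vector of deliveries. Prices fall with supply, so a change in
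one market reaches the firm's rivals. Through their costs it also reaches
markets that the firm never enters. Abolhassani et al.~\cite{ABHMS14} began
the algorithmic study of these games.

Hajiaghayi and Mahdavi~\cite{HM26} recently classified their complexity by
the degree $r$ of the demands and the number $h$ of firms per market. Their
tractable cases are those in which the negative marginal profits always form
a monotone map. By a criterion of Harks~\cite{Harks26}, this happens when the
\emph{curvature} $Qp''(Q)/p'(Q)$ of each demand is at most
\[
 \gamma_h=2+\frac4{h-1}.
\]
Their hardness results cover $(r,h)=(6,2),(5,3),(4,4)$. They use three
particular demand curves, and firms that serve up to $26$, $50$, and $74$
markets, respectively.

This leaves two questions. Is every demand curve beyond the cutoff hard?
And what happens when each firm serves only a few markets? The answers are
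linked. Every such curve is hard once firms may serve $\max\{h,3\}$ markets.
When they serve fewer than $h$, the problem stays tractable beyond the
monotonicity cutoff, up to a threshold that we characterize.

\subsection{Classification by degree, market size, and firm size}

We use the model of~\cite{HM26}, recalled in Section~\ref{sec:model}. Let $k$
bound the number of markets per firm and let $\cL$ be the input length.

\begin{theorem}[Classification]\label{thm:class}
Fix bounds $r,h,k$. If $h$ is at least the entry of Table~\ref{tab} for
$(r,k)$, then computing an additive $\eps$ equilibrium is PPAD-hard for some
constant $\eps>0$. This holds with one fixed demand curve in all markets and
strongly convex quadratic costs. In every other case an additive $2^{-b}$
equilibrium can be computed deterministically in $\poly(\cL,b)$ time.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{@{}lccc@{}}
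\toprule
Demand degree bound & $k=1$ & $k=2$ & $k\geq3$\\
\midrule
$r\leq3$ & $\infty$ & $\infty$ & $\infty$\\
$r=4$ & $\infty$ & $24$ & $4$\\
$r=5$ & $\infty$ & $3$ & $3$\\
$r\geq6$ & $\infty$ & $3$ & $2$\\
\bottomrule
\end{tabular}
\caption{The least market size $h$ for which the problem is PPAD-hard. The
entries $\infty$, and the finite entries of the last column for $k\geq74$,
follow from~\cite{HM26}.}
\label{tab}
\end{table}

The hard cases are PPAD-complete in the rational-output formulation
of~\cite[Appendix~A]{HM26}. The bounds $74$, $50$, and $26$ on the number of
markets per firm become $3$, $2$, and $3$. Each is optimal unless PPAD has
polynomial-time algorithms.

\subsection{A threshold for individual demand curves}

Degree matters in Table~\ref{tab} only because it limits curvature. The next
theorem is the underlying result. The number $\ks(h,k)$ is defined in
Section~\ref{sec:threshold} by an optimization problem on a single market.

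\begin{theorem}[Curvature threshold]\label{thm:main}
Fix $h,k\geq2$ with $(h,k)\neq(2,2)$, and put $\ks=\ks(h,k)$.
\begin{enumerate}[label=(\alph*)]
\item If all demands have curvature at most a given $\kappa<\ks$, an additive
$2^{-b}$ equilibrium can be computed in $\poly(\cL,b,1/(\ks-\kappa))$ time.
\item Let $p$ be any rational polynomial that is nonincreasing and concave on
$[0,\infty)$ and has curvature above $\ks$ at some point. There is $\eps>0$
for which computing an additive $\eps$ equilibrium is PPAD-hard. Every market
uses $p$, costs are strongly convex, and all costs and capacities come from a
fixed finite list.
\item If all demands have curvature at most $\ks$, an additive $\eps$
equilibrium can be computed in $\poly(\cL,1+U/\eps)$ time, where
$U=(\sum_iD_i)^2\max_j|p_j'(B_j)|$. If $k\geq h$, time
$\poly(\cL,\log(1/\eps))$ suffices.
\end{enumerate}
Moreover $\ks(h,k)=\gamma_h$ if $k\geq h$, and $\ks(h,k)>\gamma_h$ if $k<h$.
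For each $k$, $\ks(h,k)\to2$ as $h\to\infty$.
\end{theorem}

Here $D_i$ is a capacity and $B_j$ is the total capacity of the firms in
market $j$. On a finite list of costs and capacities, $U$ is polynomial in
the number of firms. So the statement in (b) holds \emph{if and only if} the
curvature of $p$ exceeds $\ks$, unless PPAD has polynomial-time algorithms.
The excluded pair needs a different algorithm.

\begin{theorem}[Paths and cycles]\label{thm:path}
If $h=k=2$, an additive $2^{-b}$ equilibrium can be computed in
$\poly(\cL,b)$ time for demands of arbitrary degree.
\end{theorem}

One case is not settled at high precision: $k<h$ with maximum curvature
exactly $\ks$. It does not occur in Table~\ref{tab}. Our hard instances also
lack two features of those in~\cite{HM26}. Capacities are not all equal, and
costs need not be nondecreasing on the whole orthant. Adding a constant to
the price and to all marginal costs does make prices positive and costs
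increasing on the feasible sets, and it changes no profit.

\subsection{Related work}

\paragraph{Networked quantity competition.}
The closest work is~\cite{HM26}. We take from it the use of a chain of large
and small sellers to make influence one-directional, and the use of quadratic
penalties and Taylor expansion to simulate a linear game. We also borrow its
regularization of demand and its application of Markov's inequality. There
the chain also amplifies, which takes at least $h$ markets per firm. Here a
separate network amplifies and the chain only provides direction. Bimpikis et
al.~\cite{BEI19} study the economic structure of the model.

\paragraph{Monotonicity and its relaxations.}
Harks~\cite{Harks26} shows that $\gamma_h$ governs monotonicity, uniqueness,
and stability in atomic splittable congestion games with $h$ players and
arbitrary convex strategy sets. The extremal vector in
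Lemma~\ref{lem:basic} is his. Our algorithm below the threshold is a
short-step barrier method~\cite{NN94}. Its analysis is in the spirit of
the $P_*(\kappa)$ theory of Kojima et al.~\cite{KMNY91}, which bounds negative
coordinate products by positive ones. Theorem~\ref{thm:path} is a nonlinear
relative of the dynamic program of G\"artner and Sprecher~\cite{GS12} for
tridiagonal complementarity problems.

\paragraph{Hardness from a local violation.}
Chen, Paparas, and Yannakakis~\cite{CPY17} derive PPAD-hardness of exchange
markets from a single non-monotone market. Theorem~\ref{thm:main}(b) has the
same form. We reduce from \textsc{Pure-Circuit}~\cite{DFHM24}. Turning a
family of power-sum inequalities into a finite matching by P\'olya's theorem
is an idea from catalytic majorization~\cite{Turgut07}. The terms
\emph{power} and \emph{passive} come from electrical network theory.

\section{Model and equilibrium approximation}\label{sec:model}

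There are $n$ firms and a set of markets, joined by $d$ access edges. Firm
$i$ chooses a delivery $q_e=q_{ij}\geq0$ on each of its edges $e=(i,j)$,
subject to $S_i=\sum_jq_{ij}\leq D_i$. Call this set $K_i$. With
$Q_j=\sum_iq_{ij}$, the profit of firm $i$ is
\[
 \pi_i(q)=\sum_jq_{ij}p_j(Q_j)-C_i(q_i).
\]
The cost $C_i$ is a convex quadratic. The demand $p_j$ is a polynomial,
nonincreasing and concave on $[0,B_j]$, where $B_j$ is the sum of the
capacities of its firms. Data are rational and polynomials are given densely.
We remove firms of capacity zero. An additive $\eps$ equilibrium is a
feasible profile at which no firm can gain more than $\eps$ by deviating.

Write $t_j=-p_j'$. The curvature at $Q>0$ is $Qt_j'(Q)/t_j(Q)$, taken to be
zero for a constant demand. For degree at most $r$, Markov's
inequality~\cite{BE95} on $[0,Q]$ gives
\begin{equation}\label{eq:markov}
 Qt_j'(Q)\leq2r^2t_j(Q),\qquad Q^2|t_j''(Q)|\leq4r^4t_j(Q).
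\end{equation}
Let $G_e=-\partial\pi_i/\partial q_e=-p_j(Q_j)+q_et_j(Q_j)+\partial_eC_i$.
Profit is concave in the firm's own strategy, so a deviation to $z_i$ gains
at most $G_i(q)^\top(q_i-z_i)$. Suppose the deliveries in market $j$ move in
direction $x$, and put $X=\sum_ex_e$. The revenue part of $G_e$ then has
derivative
\begin{equation}\label{eq:jac}
 t_j(Q_j)\,(x_e+a_eX),\qquad a_e=1+q_e\,t_j'(Q_j)/t_j(Q_j).
\end{equation}
The sum of $a_e-1$ over the market is its curvature.

We use three known results.
\begin{enumerate}[label=(K\arabic*),leftmargin=3em]
\item Demands of degree at most $3,4,5$ have curvature at most $2,4,6$. There
are rational demands of degrees $4,5,6$, nonincreasing and concave on
$[0,\infty)$, with curvature $4,6,9$ at $Q=1$
\cite[Corollary~3.2 and Section~4.6]{HM26}.
\item Let $F$ be a monotone Lipschitz map on a box or a product of simplices,
evaluable in polynomial time. A point $q$ with $F(q)^\top(q-z)\leq2^{-b}$ for
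all feasible $z$ can be found in time polynomial in $b$, the input length,
and the logarithms of the Lipschitz constant and magnitude of
$F$~\cite{AFSZ}. This gives a $\poly(\cL,b)$ algorithm when $h=1$ or all
curvatures are at most $\gamma_h$ \cite[proof of Proposition~3.4]{HM26}.
\item If each cost depends only on the firm's total output, there is a
$\poly(\cL,b)$ algorithm for every degree \cite[Theorem~1.2]{HM26}. This
includes $k=1$.
\end{enumerate}

\section{The curvature threshold}\label{sec:threshold}

Consider a small change of deliveries, and multiply each $x_e$ by the
resulting change in negative marginal revenue. Think of this product as power
entering the market along $e$. Monotonicity says that a market never emits
more power than it absorbs. A firm with convex cost passes power between
markets without gain, and can divide it among at most $k-1$ of them. We
measure power by sums of $\alpha$th powers, with $\alpha\leq1$. A firm can
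increase such a sum by at most the factor $(k-1)^{1-\alpha}$. The threshold
is the largest curvature at which, for some $\alpha$, every market loses that
factor.

Until Section~\ref{sec:path}, assume $h,k\geq2$ and $(h,k)\neq(2,2)$. A
\emph{state} for $(\kappa,h)$ consists of a nonzero $x\in\R^h$ and numbers
$a_e\geq1$ with $\sum_e(a_e-1)\leq\kappa$. Put
\[
 X=\sum_ex_e,\qquad P_e=x_e(x_e+a_eX).
\]
Coordinate $e$ is an \emph{input} if $P_e>0$ and an \emph{output} if $P_e<0$.
Its \emph{power} is $|P_e|$. Every state has an input, because
\begin{equation}\label{eq:sym}
 \sum_eP_e/a_e=\sum_ex_e^2/a_e+X^2>0.
\end{equation}
For $0<\alpha\leq1$ define
\[
 \Gamma_\alpha(\kappa,h)=\max_{\text{states}}
 \frac{\sum_{\text{outputs}}|P_e|^\alpha}{\sum_{\text{inputs}}P_e^\alpha}.
\]
We may normalize $\|x\|_2=1$, so $\Gamma_\alpha$ is continuous in
$(\alpha,\kappa)$. Call $\kappa$ \emph{passive} if
$(k-1)^{1-\alpha}\Gamma_\alpha(\kappa,h)\leq1$ for some $\alpha\in(0,1]$, and
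set
\[
 \ks(h,k)=\sup\{\kappa\geq0:\kappa\text{ is passive}\}.
\]
This number is nonincreasing in $h$ and in $k$.

A state is \emph{standard} if $X=1$, $\sum_e(a_e-1)=\kappa$, and each
coordinate has one of three forms:
\begin{itemize}
\item an input $x_e=y>0$ with $a_e=1$ and power $y(1+y)$;
\item an output $x_e=-z$ with $0<z<a_e$ and power $z(a_e-z)$;
\item $x_e=0$ with $a_e=1$.
\end{itemize}
Any state with an output can be made standard without lowering its ratio.
Scale it to $X=1$. Replace each $x_e\leq-a_e$ by zero and shrink the positive
coordinates to restore $X=1$. Then set $a_e=1$ off the outputs and give the
unused part of $\kappa$ to an output. We say that a state \emph{amplifies} at
$\alpha\in[0,1]$ if
\[
 (k-1)^{1-\alpha}\sum_{\text{outputs}}|P_e|^\alpha>\sum_{\text{inputs}}P_e^\alpha .
\]
A state with one input and $h-1$ outputs $z=1/2$ exists for every $\kappa$.
It amplifies at $\alpha=0$, since $(k-1)(h-1)>1$.

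\begin{lemma}[The passive interval]\label{lem:basic}
The passive values form the closed interval $[0,\ks]$, and
$\gamma_h\leq\ks\leq6$. There are $\alpha\in(0,1]$ and $c>0$, depending only
on $h$ and $k$, such that
\[
 (k-1)^{1-\alpha}\Gamma_\alpha(\kappa,h)\leq1-c(\ks-\kappa)
 \qquad(0\leq\kappa\leq\ks).
\]
\end{lemma}
\begin{proof}
The function $\Gamma_\alpha$ is nondecreasing in $\kappa$. If $X=1$ and
$\min_ex_e=-z<0$, then
\begin{equation}\label{eq:mono}
 \sum_eP_e\geq z^2+\frac{(1+z)^2}{h-1}+1-\kappa z\geq(\gamma_h-\kappa)z .
\end{equation}
So $\gamma_h$ is passive, with $\alpha=1$. Let the \emph{extremal state} have
one output with $z=1$ and $a=1+\kappa$, and $h-1$ inputs with $y=2/(h-1)$. Its
output power is $\kappa$ and its total input power is $\gamma_h$. When
$\kappa=\gamma_h$, its multiples and permutations are the only states with
$\sum_eP_e=0$, by the equality case of~\eqref{eq:mono}. When $\kappa>6$, the
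extremal state on two coordinates amplifies at every $\alpha$. Hence
$\ks\leq6$.

Take passive values increasing to $\ks$. Their exponents stay away from zero,
because the state with $h-1$ outputs and all $a_e=1$ amplifies near
$\alpha=0$. By continuity, a limit $\alpha$ of these exponents shows that
$\ks$ is passive.

Finally take a maximizing state for $\kappa<\ks$, and increase $a_e$ by
$\ks-\kappa$ on its largest output. That power grows by a factor of at least
$1+(\ks-\kappa)/7$, and the other powers do not change. This output supplies
at least a $1/h$ fraction of the numerator, which gives the constant $c$.
\end{proof}

We next compare the threshold with the monotonicity cutoff. The extremal
state merges $h-1$ signals into one. To feed the result back, a firm has to
split it into $h-1$ pieces, which is possible exactly when $k\geq h$.

\begin{lemma}[Comparison with monotonicity]\label{lem:compare}
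\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $k\geq h$, then $\ks(h,k)=\gamma_h$.
\item If $k<h$, then $\ks(h,k)>\gamma_h$.
\item For $h\geq2$, $\ks(h+1,h)<\gamma_h$.
\item For each $k$, $\ks(h,k)\to2$ as $h\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the extremal state,
$\sum_{\text{inputs}}P_e^\alpha=(h-1)^{1-\alpha}\gamma_h^\alpha$. If
$k\geq h$ and $\kappa>\gamma_h$, it therefore amplifies at every $\alpha$.
This proves (i).

For (ii), suppose that $(k-1)^{1-\alpha}\Gamma_\alpha(\gamma_h,h)\geq1$ for
all $\alpha<1$. Let $\alpha\to1$ along a sequence for which maximizing unit
states converge. The limit has $\sum_eP_e\leq0$, so it is extremal. Nearby
states have a single output, of power $P$ say. Let $P'$ be their largest
input power. By~\eqref{eq:mono},
\[
 (k-1)^{1-\alpha}P^\alpha\geq\sum_{\text{inputs}}P_e^\alpha
 \geq(P')^{\alpha-1}\sum_{\text{inputs}}P_e\geq(P')^{\alpha-1}P .
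\]
Hence $(k-1)P'\geq P$. In the limit $P=(h-1)P'$, contradicting $k<h$. So the
passivity inequality is strict for some $\alpha$, and it persists slightly
above $\gamma_h$.

For (iii), take $\kappa=\gamma_h$, $k=h$, and $h+1$ coordinates. Some state
amplifies at $\alpha=1$ because $\gamma_{h+1}<\gamma_h$. For $\alpha<1$, start
with the extremal state on $h$ coordinates, which gives equality. Add an
output $z=\delta$ and increase one input by $\delta$. The output side gains
$\Omega(\delta^\alpha)$ and the input side gains $O(\delta)$. Thus $\gamma_h$
is not passive, and Lemma~\ref{lem:basic} applies.

For (iv), it suffices to take $k=2$ and $\kappa>2$. An extremal state on
enough coordinates amplifies on an interval $[\alpha_0,1]$ with $\alpha_0<1$.
Now take one input $y=2$, of power $6$, and $N\geq2$ outputs $z=1/N$, each of
power at least $1/(2N)$. For large $N$ this state amplifies on $[0,\alpha_0]$.
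\end{proof}

Only one entry of Table~\ref{tab} requires a numerical calculation.

\begin{lemma}[The quartic boundary]\label{lem:quartic}
$\ks(24,2)<4<\ks(23,2)$.
\end{lemma}
\begin{proof}
For the left inequality, take five inputs $y=0.52$, one output $z=0.97$ with
$a=5$, and eighteen outputs $z=0.035$ with $a=1$. Then $X=1$, and the three
powers are $0.7904$, $3.9091$, and $0.033775$. Put $A=3.9091/0.7904$ and
$B=0.033775/0.7904$. The state amplifies at $\alpha$ if
$\varphi(\alpha)=A^\alpha+18B^\alpha>5$. We have
\[
 A^{3/4}=3.3164\ldots,\quad18B^{3/4}=1.6917\ldots,\quad
 \ln A=1.5985\ldots,\quad\ln B=-3.1528\ldots
\]
So $\varphi(3/4)>5.008$ and $|\varphi'(3/4)|<0.04$. Also
$\varphi''\geq(\ln A)^2>2$ on $[0,1]$. Hence
$\varphi>5.008-0.04^2/4>5$ on $[0,1]$, and $4$ is not passive.

For the right inequality, it suffices by continuity to show
$\Gamma_{3/4}(4,23)<1$. In a standard state write $a_e=1+4w_e$, so that
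$\sum_ew_e=1$. We claim that
\begin{equation}\label{eq:cert}
 (-P_e)_+^{3/4}-(P_e)_+^{3/4}+1.65\,x_e\leq0.0212\,(1-w_e)+1.18\,w_e .
\end{equation}
The right sides sum to $22\cdot0.0212+1.18=1.6464$, which is less than
$1.65X$. So the claim finishes the proof.

For an output, the left side of~\eqref{eq:cert} is at most $V(a_e)$, where
\[
 V(a)=\max_{0\leq z\leq a}\bigl\{(z(a-z))^{3/4}-1.65z\bigr\}.
\]
Substituting $z=a\zeta$ exhibits $V$ as a maximum of convex functions of $a$.
It therefore suffices to check $a=1$ and $a=5$. For $s>0$ we have
$P^{3/4}\leq s^3/4+3P/(4s)$. Maximizing the resulting quadratic in $z$ gives
\[
 V(a)\leq\frac{s^3}4+\frac{3(a-2.2s)^2}{16s}.
\]
The choices $s=0.425$ and $s=1.4$ give $V(1)<0.0211$ and $V(5)<1.18$.

For an input we need $f(y)=(y+y^2)^{3/4}\geq1.65y-0.0212$. The inequality
$(1+y)^3\geq27y/4$ gives $f(y)\geq1.61y$, which suffices for $y\leq1/2$. The
sign of $f''$ is that of $4(y+y^2)-1$, so $f$ is convex for $y\geq1/2$. Taking
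fourth powers verifies $f(0.57)>0.92$ and $1.65<f'(0.57)<1.651$. The tangent
at $0.57$ now gives $f(y)-1.65y>-0.0206$ for $y\geq1/2$.
\end{proof}

\section{Polynomial-time regimes below the threshold}\label{sec:alg}

We add a logarithmic barrier to each firm's problem and follow the
equilibrium as the barrier shrinks. In a monotone game one bounds a Newton
step by adding up the powers. Here we add up their $\alpha$th powers, which
costs only a polynomial factor.

Fix $\kappa<\ks$. By Lemma~\ref{lem:basic} there are $\alpha$ and
$\theta=1-c(\ks-\kappa)<1$ with
$(k-1)^{1-\alpha}\Gamma_\alpha(\kappa,h)\leq\theta$. Let $s_1,\dots,s_\nu$ be
the slacks $q_e$ and $D_i-S_i$, and put $\beta=-\sum_\ell\log s_\ell$. At an
interior point $q$, write $\|\Delta\|_q^2=\Delta^\top\nabla^2\beta(q)\Delta$.
This is the sum of the squared relative changes of the slacks. The dual norm
satisfies $\|\nabla\beta(q)\|_q^*\leq\sqrt\nu$ and
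$\|y\|_q^*\leq\sum_eq_e|y_e|$. For $\mu>0$ define
\[
 \Phi(q)=G(q)+\mu\nabla\beta(q),\qquad
 \rho(q,\mu)=\|\Phi(q)\|_q^*/\mu,\qquad
 \Lambda=\Bigl(\frac{2kn}{1-\theta}\Bigr)^{1/\alpha}.
\]

\begin{lemma}[Length of a Newton step]\label{lem:step}
The system $\nabla\Phi(q)\Delta=-\Phi(q)$ has a unique solution. With
$\rho=\rho(q,\mu)$, it satisfies
\[
 \|\Delta\|_q^2\leq2\Lambda\rho^2,\qquad
 \sum_{e=(i,j)}t_j(Q_j)\Delta_e^2\leq4\Lambda\mu\rho^2 .
\]
\end{lemma}
\begin{proof}
For a solution $\Delta$, put $P_e=t_j(Q_j)\Delta_e(\Delta_e+a_eX_j)$, where
$X_j$ is the sum of $\Delta$ over market $j$. Multiply the rows of firm $i$ by
$\Delta_i$ and drop the positive semidefinite cost term. This gives
$\sum_jP_{ij}+\mu\|\Delta_i\|_q^2\leq\mu\rho\|\Delta_i\|_q$, and so
\begin{equation}\label{eq:firm}
 \sum_jP_{ij}+\tfrac\mu2\|\Delta_i\|_q^2\leq\sigma,\qquad\sigma=\mu\rho^2/2 .
\end{equation}
If some $P_{ij}$ is negative, at most $k-1$ are positive. Concavity and
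subadditivity of $P\mapsto P^\alpha$ then give
\[
 \sum_j(P_{ij})_+^\alpha\leq(k-1)^{1-\alpha}\sum_j(-P_{ij})_+^\alpha+k\sigma^\alpha .
\]
If none is negative, each is at most $\sigma$ and the same bound holds. Sum
over firms and apply the definition of $\Gamma_\alpha$ in each market:
\[
 \sum_e(P_e)_+^\alpha\leq\theta\sum_e(P_e)_+^\alpha+kn\sigma^\alpha .
\]
Also $\sum_e(-P_e)_+^\alpha\leq\sum_e(P_e)_+^\alpha$. Therefore
\[
 \sum_e|P_e|\leq\Bigl(\sum_e|P_e|^\alpha\Bigr)^{1/\alpha}\leq\Lambda\sigma .
\]
Summing~\eqref{eq:firm} gives the first bound. Identity~\eqref{eq:sym} and
$a_e\leq7$ give the second. With zero on the right side of the system, the
same argument gives $\Delta=0$. So the matrix is nonsingular.
\end{proof}

\begin{lemma}[Quadratic convergence]\label{lem:newton}
There is $\Lambda_1=O(r^4\Lambda)$, with $\Lambda_1\geq\Lambda$, such that
$\rho(q,\mu)\leq1/(8\Lambda_1)$ implies $\|\Delta\|_q\leq1/2$ and
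$\rho(q+\Delta,\mu)\leq\Lambda_1\rho(q,\mu)^2$.
\end{lemma}
\begin{proof}
The bound on $\|\Delta\|_q$ follows from Lemma~\ref{lem:step}. Along the step,
every slack and every $Q_j$ stays within a factor $[1/2,3/2]$ of its initial
value. As the curvature is at most six, $t_j$ grows by at most a constant
factor. The second derivative of $G_e$ along the step is
$t_j'X_j^2+2t_j'\Delta_eX_j+q_et_j''X_j^2$. By~\eqref{eq:markov}, its product
with $q_e$ is $O(r^4)\,t_j(Q_j)(X_j^2+|\Delta_eX_j|)$. So the Taylor remainder
of $G$ has dual norm
\[
 O(r^4)\sum_{e=(i,j)}t_j(Q_j)\Delta_e^2=O(r^4\Lambda\mu\rho^2).
\]

If $\delta_\ell$ is the relative change of $s_\ell$, the remainder of
$\nabla\beta$ is
$-\sum_\ell(\nabla s_\ell/s_\ell)\,\delta_\ell^2/(1+\delta_\ell)$. Its dual
norm is at most $2\|\Delta\|_q^2\leq4\Lambda\rho^2$. The two remainders make
up $\Phi(q+\Delta)$, and the dual norm at $q+\Delta$ is at most twice that at
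$q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (c)]
Put $\rho_0=1/(16\Lambda_1)$. Start where all slacks of each firm are equal,
so that $\nabla\beta=0$. Choose $\mu$ of polynomial bit length with
$\rho(q,\mu)\leq\rho_0$. In each iteration, multiply $\mu$ by
$1-\rho_0/(2\nu)$. This leaves $\rho\leq2\rho_0$, and one Newton step gives
$\rho\leq\rho_0/4$. Stop when $2(k+1)\mu\leq2^{-b}$.

The number of iterations has an a priori bound $N=\poly(\cL,b,\Lambda_1)$. A
step reduces each slack by at most a constant factor, so all slacks stay
above $2^{-\poly(\cL)-O(N)}$. We can therefore round each iterate to
polynomially many bits while keeping $\rho\leq\rho_0$.

At termination, consider a deviation $z_i\in K_i$. Let $\delta_\ell\geq-1$ be
the relative changes of the firm's slacks, of which there are at most $k+1$.
Since $G=\Phi-\mu\nabla\beta$ and $\rho\leq1$,
\[
 G_i(q)^\top(q_i-z_i)\leq\mu\sum_\ell(|\delta_\ell|-\delta_\ell)
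 \leq2(k+1)\mu\leq2^{-b}.
\]
This proves (a).

For (c), replace each $p_j(Q)$ by $p_j(Q)-\tau Q$ with
$\tau=\eps/(4(\sum_iD_i)^2)$. Every profit changes by at most $\eps/4$. The
curvature is multiplied by $t_j/(t_j+\tau)\leq1-\eps/(\eps+4U)$. Apply (a)
with accuracy $\eps/2$. If $k\geq h$, then $\ks=\gamma_h$ and (K2) applies
directly.
\end{proof}

\section{PPAD-hardness above the threshold}\label{sec:hard}

Fix $p$ as in Theorem~\ref{thm:main}(b). Choose a rational $Q_0>0$ at which
its curvature $\kappa$ exceeds $\ks$, and put $t_0=-p'(Q_0)>0$. All constants
in this section depend only on $p$, $h$, and $k$.

We work first with the linearization of a game in which every market has
total output $Q_0$. Because $\kappa$ is not passive, we can assemble a finite
network that regenerates its own power. Suitably tuned, this network gives a
firm whose payoff has no curvature in its own signal. Such a firm responds
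sharply to very weak influences, so it can serve as a logic gate. We connect
the gates by one-directional chains and then realize the whole system with
Cournot deliveries.

\subsection{Linear networks}

A \emph{network} has finitely many firms and markets. Each market has at most
$h$ \emph{slots}, with \emph{shares} $w\geq0$ that sum to one. A slot is either
vacant or occupied by one firm. Each firm occupies at most $k$ slots, in
distinct markets, and at least one of them has share zero. A slot occupied by
firm $i$ in market $j$ has a coefficient $c_{ij}>0$, and we put
$a_{ij}=1+\kappa w_{ij}$. Each firm has a \emph{stiffness} $R_i>0$. The matrix
$M$ of the network is defined by
\begin{equation}\label{eq:M}
 (Mz)_i=R_iz_i+\sum_jc_{ij}\,(c_{ij}z_i+a_{ij}X_j),\qquad X_j=\sum_lc_{lj}z_l .
\end{equation}
Deleting firms leaves their slots vacant and gives a principal submatrix.

To pass from one amplifying state for each $\alpha$ to a single finite
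network, we use the following lemma.

\begin{lemma}[Positive combinations]\label{lem:polya}
Let $f_1,\dots,f_m\in\mathbb Z[u]$ satisfy $\max_sf_s(u)>0$ for all
$u\in[0,1]$. There are polynomials $g_s$ with nonnegative integer coefficients
such that $\sum_sg_sf_s=\sum_lF_lu^l$ satisfies $\sum_lF_l>0$ and
$F_0+\dots+F_l\geq0$ for all $l$.
\end{lemma}
\begin{proof}
The function $\sum_s(f_s)_+f_s$ is positive on $[0,1]$. Approximate each
$(f_s)_+$ uniformly on $[0,1]$ by a Bernstein polynomial in $u/(1+u)$, and
clear denominators. This gives polynomials $\hat g_s$ with nonnegative integer
coefficients such that $F=\sum_s\hat g_sf_s$ is positive on $[0,1]$.

For large $N$, the polynomial $\tilde F=F+(u-1)u^N$ is positive on
$[0,\infty)$. Indeed, the added term is at least $-1/N$ on $[0,1]$, it is
nonnegative for $u\geq1$, and it dominates $F$ for $u\geq1+\delta$ with
$\delta>0$ fixed. By P\'olya's theorem~\cite[Section~2.24]{HLP}, there is $N'$
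for which $(1+u)^{N'}\tilde F$ has nonnegative coefficients. Now
\[
 (1+u)^{N'}F=(1+u)^{N'}\tilde F+(1-u)\,u^N(1+u)^{N'} .
\]
Both terms on the right have nonnegative partial sums of coefficients. Take
$g_s=(1+u)^{N'}\hat g_s$.
\end{proof}

\begin{lemma}[A negative determinant]\label{lem:neg}
There is a network with rational data in which $\det M<0$, every proper
principal minor is positive, and some market has both a firm and a vacant
slot.
\end{lemma}
\begin{proof}
A \emph{block} is a positive multiple of a standard state in which the power
of each output is divided into equal \emph{tokens}, either one or $k-1$ of
them. Since $\kappa$ is not passive, for every $\alpha\in[0,1]$ some block
satisfies
\begin{equation}\label{eq:block}
 \sum_{\text{tokens}}(\text{power})^\alpha>\sum_{\text{inputs}}(\text{power})^\alpha .
\end{equation}
By compactness, finitely many blocks suffice. Add as block~$1$ the extremal
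state with its output undivided. Its token exceeds the sum of its input
powers, since $\kappa>\gamma_h$.

Choose $\lambda>1$. Round input powers up, and token powers strictly down, to
integer powers of $\lambda$. If $\lambda$ is close enough to one, all these
strict inequalities survive. Scale each block so that its largest rounded
power is one. Record a rounded power $\lambda^{-l}$ as the monomial $u^l$, and
let $f_s(u)$ be the sum over the tokens of block $s$ minus the sum over its
inputs. At $u=\lambda^{-\alpha}$ some $f_s$ is positive. This follows
from~\eqref{eq:block} for $\alpha\leq1$ and from block~$1$ for $\alpha\geq1$.
Also $f_1(0)=1$.

Apply Lemma~\ref{lem:polya}. Take as many copies of block $s$, with powers
multiplied by $\lambda^{-l}$, as the coefficient of $u^l$ in $g_s$. At or
above every rounded level there are at least as many tokens as inputs. So we
can match every input to its own token of strictly greater true power. At
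least one token is left over. Match each leftover token to the input of a new
\emph{sink}. A sink has one input of share zero and smaller power, and a
vacant slot of share one.

Make $2k$ copies of this collection, indexed by $m\in\mathbb Z/2k$. Every
block and sink in every copy becomes a market. Its nonzero coordinates become
slots, with share $(a_e-1)/\kappa$ and coefficient $|x_e|$. Every output in
copy $m$ becomes a firm. This firm occupies the output's slot. For its $l$th
token, it also occupies the matched input slot in copy $m+2l-1$. Each input
slot is then occupied exactly once, and each firm uses at most $k$ distinct
markets. Input slots have share zero, so this is a network.

Give the firms from copy $m$ the value $z_i=-(-1)^m$. In each market of copy
$m$, the products $c_{ij}z_i$ form the vector $(-1)^mx$. Thus $z_i(Mz)_i$
equals $R_i$, plus the powers of the firm's inputs, minus the power of its
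output. This is negative for every $i$ if the stiffnesses are small.

Restrict to a connected component that contains a sink. The numbers
$d_i=-(Mz)_i/z_i$ are positive, and $M+\operatorname{diag}(d)$ is singular.
Since
\[
 \det(M+\operatorname{diag}(d))=\sum_S\det M_S\prod_{i\notin S}d_i
\]
and the empty set contributes a positive term, some principal minor is
negative. Perturb the coefficients, stiffnesses, and nonzero shares to
rationals, so that this minor stays negative and no principal minor vanishes.
Keep only a minimal set $S$ of firms with $\det M_S<0$. If some firm was
deleted, connectivity gives a vacancy next to a firm of $S$. Otherwise the
sink gives one.
\end{proof}

\subsection{A cell with zero stiffness}

We now tune the determinant to zero. We also add three places where other
firms can observe and excite the resulting null vector.

\begin{lemma}[Cell]\label{lem:cell}
There is a rational network with matrix $A$, a \emph{terminal} firm $0$, and
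three vacant slots $\sigma$ of share zero in distinct markets $j(\sigma)$,
with these properties.
\begin{enumerate}[label=(\roman*)]
\item Every principal minor of $A$ that omits firm $0$ is positive.
\item There are vectors $\psi,\chi$ with $A\psi=0$, $\chi^\top A=0$, and
$\psi_0=\chi_0=1$.
\item For each $\sigma$, with $j=j(\sigma)$, both
$X_\sigma=\sum_ic_{ij}\psi_i$ and $Y_\sigma=\sum_i\chi_ic_{ij}a_{ij}$ are
nonzero.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the network of Lemma~\ref{lem:neg}, and let $0$ be a firm in the market
with the vacancy. Attach firms $s_1,s_2,s_3$ in turn, with all coefficients
equal to one. Firm $s_l$ occupies the current vacancy, and its other slots
depend on $h$.
\begin{itemize}
\item If $h\geq3$, it occupies a zero slot in a new market with shares
$(0,0,1)$. The other zero slot is $\sigma_l$, and the last slot is the next
vacancy.
\item If $h=2$, then $k\geq3$, and it joins two new markets with shares
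$(0,1)$. In the first it takes share zero, and the other slot is the next
vacancy. In the second it takes share one, and the other slot is $\sigma_l$.
\end{itemize}
If the three new stiffnesses are large, the determinant remains negative and
(i) holds.

Define $\psi$ by $\psi_0=1$ and $(A\psi)_i=0$ for $i\neq0$. Define $\chi$ in
the same way from $A^\top$. Then $X_\sigma$ and $Y_\sigma$ are rational
functions of the stiffnesses other than $R_0$. They are not identically zero.
To see this for $\sigma_l$, send all these stiffnesses except those of
$s_1,\dots,s_l$ to infinity. The remaining firms $0,s_1,\dots,s_l$ have a
tridiagonal matrix with positive off-diagonal entries. So $\psi_{s_l}$ and
$\chi_{s_l}$ have nonzero limits, while the entries of any other firm in
$j(\sigma_l)$ tend to zero.

A small rational perturbation of the stiffnesses now gives (iii). The
determinant is affine in $R_0$, with positive slope by (i). Increase $R_0$
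until it vanishes. This gives (ii) and does not affect (i) or (iii).
\end{proof}

Given a network, a vector $\phi$, and intervals $I_i$, put $F(z)=Mz+\phi$. We
call $z\in\prod_iI_i$ a \emph{$\xi$-solution} if, for all $i$,
\[
 F_i(z)>\xi\ \Rightarrow\ z_i\leq\min I_i+\xi,\qquad
 F_i(z)<-\xi\ \Rightarrow\ z_i\geq\max I_i-\xi .
\]
We want only terminals to be constrained by their intervals. For the other
firms we choose intervals of very different lengths.

\begin{lemma}[Inactive bounds]\label{lem:free}
Let $T$ have positive leading principal minors, and let $C>0$. There are
integers $H_i\geq1$ with the following property. If $\|f\|_\infty\leq C$,
$\xi\leq1$, and $y$ is a $\xi$-solution for $F=Ty+f$ on $\prod_i[-H_i,H_i]$,
then $\|Ty+f\|_\infty\leq\xi$.
\end{lemma}
\begin{proof}
Gaussian elimination writes $F_i$ as a positive multiple of $y_i$ plus a fixed
linear combination of $f$, the $y_l$ with $l>i$, and the $F_l$ with $l<i$.
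Choose the $H_i$ from last to first. Make each so large that $F_i$ has the
sign of $y_i$ whenever $|y_i|\geq H_i-1$ and $|F_l|\leq1$ for all $l<i$. Now
use induction on $i$. If $F_i>\xi$, then $y_i\leq-H_i+1$, which forces
$F_i<0$. The case $F_i<-\xi$ is symmetric.
\end{proof}

\subsection{Wires and gates}

In \textsc{Pure-Circuit}, each node is the output of exactly one gate, and we
must assign each node a value in $\{0,1,\bot\}$. The gates involve distinct
nodes and impose the following constraints.
\begin{itemize}
\item \textsf{NOT} negates its input if that input is $0$ or $1$.
\item \textsf{NOR} outputs $1$ if both inputs are $0$, and outputs $0$ if
either input is $1$.
\item \textsf{PURIFY} has one input and two outputs. At least one output is
$0$ or $1$. If the input is $0$ or $1$, both outputs equal it.
\end{itemize}
Draw an arc from each input of a gate to each of its outputs. The problem is
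PPAD-hard even when every node meets at most three arcs
\cite[Corollary~2.3]{DFHM24}.

\begin{proposition}[Hardness of linear networks]\label{prop:linear}
For some constant $\xi>0$, finding a $\xi$-solution is PPAD-hard. The shares,
coefficients, stiffnesses, intervals, and entries of $\phi$ come from a fixed
finite rational list.
\end{proposition}
\begin{proof}
Use one cell for each node $v$, and let its terminal have value $z_v\in[0,1]$.
Assign to $v$ an affine target $\tau_v$ as follows. The target is $z_u-1/2$
for a \textsf{NOT} gate with input $u$, and $z_u+z_{u'}-1/2$ for a
\textsf{NOR} gate with inputs $u,u'$. For the two outputs of a \textsf{PURIFY}
gate with input $u$, the targets are $1/3-z_u$ and $2/3-z_u$. We will make
$F_v$ approximately a positive multiple of $\tau_v$.

For each arc $u\to v$, take an unused slot $\sigma$ of cell $u$ and an unused
slot $\sigma'$ of cell $v$. Join them by a \emph{wire} of $L\geq2$ firms of
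stiffness one. Wire firms $l$ and $l+1$ meet in a new market, with shares $0$
and $1$ respectively and coefficients one. The first wire firm occupies
$\sigma$ with coefficient $\eta$. The last occupies $\sigma'$ with coefficient
$\vartheta\eta$. Every wire firm has two slots, and at least one has share
zero.

Without its two end slots, the wire has a tridiagonal matrix $T$ with
subdiagonal $1+\kappa$ and superdiagonal $1$. It is strictly diagonally
dominant, so its principal minors are positive. By cofactors,
\[
 (T^{-1})_{L1}=\frac{(-1)^{L-1}(1+\kappa)^{L-1}}{\det T},\qquad
 (T^{-1})_{1L}=\frac{(-1)^{L-1}}{\det T}.
\]
Define the forward and reverse coefficients
\[
 K^+=-\vartheta Y_{\sigma'}X_\sigma(T^{-1})_{L1},\qquad
 K^-=-\vartheta Y_\sigma X_{\sigma'}(T^{-1})_{1L}.
\]
Choose $L$ large enough that $|K^-/K^+|\leq1/100$. Choose its parity, and then
$\vartheta>0$, so that $K^+$ is the coefficient $\pm1$ of $z_u$ in $\tau_v$.
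There are finitely many kinds of wire, and none of these choices depends on
$\eta$.

Apply Lemma~\ref{lem:free} to each wire with $C=1$. Apply it to the
nonterminal firms of each cell with $C=1+\max_i|A_{i0}|$. Give these firms the
resulting intervals, and $\phi_i=0$. For small $\eta$, the terms coupling cells
to wires are at most one in absolute value. So every $\xi$-solution has
$|F_i|\leq\xi$ for all nonterminal firms. Put $\xi=\eta^4$.

The wire equations show that wire values are $O(\eta)$. The cell equations
then show that the vector of cell $v$ is $z_v\psi+O(\eta^2)$. Substituting
this back, the vector $y$ of the wire for $u\to v$ is
\begin{equation}\label{eq:wire}
 y=-\eta\,T^{-1}\bigl(X_\sigma z_u\,e_1+\vartheta X_{\sigma'}z_v\,e_L\bigr)+O(\eta^3).
\end{equation}
All these estimates are uniform in the size of the circuit.

Multiply the rows of a cell by $\chi^\top$. The matrix $A$ disappears, and the
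nonterminal entries of $F$ contribute $O(\xi)$. Thus the terminal's entry of
$F$ is its entry of $\phi$, plus a contribution from each attached wire, plus
$O(\eta^4)$. The wire for $u\to v$ contributes $\eta Y_\sigma y_1$ at $u$ and
$\vartheta\eta Y_{\sigma'}y_L$ at $v$. By~\eqref{eq:wire}, up to $O(\eta^4)$
these are
\[
 \eta^2\bigl(K^-z_v-Y_\sigma X_\sigma(T^{-1})_{11}z_u\bigr),\qquad
 \eta^2\bigl(K^+z_u-\vartheta^2Y_{\sigma'}X_{\sigma'}(T^{-1})_{LL}z_v\bigr).
\]
Cancel the terms in each terminal's own value by changing its stiffness by
$O(\eta^2)$. The stiffness stays positive, and no other row changes. Let
$\phi_v$ be $\eta^2$ times the constant term of $\tau_v$. For a small fixed
$\eta$ we obtain
\[
 |F_v(z)/\eta^2-\tau_v(z)|\leq1/20 .
\]
So $\tau_v\geq1/8$ forces $z_v\leq\xi$, and $\tau_v\leq-1/8$ forces
$z_v\geq1-\xi$.

Decode $z_v\leq\xi$ as $0$, $z_v\geq1-\xi$ as $1$, and all other values as
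$\bot$. Whenever a gate prescribes an output, the target has the correct sign
and absolute value at least $1/3-2\xi$. For \textsf{PURIFY}, the first target
is at most $-1/6$ if $z_u\geq1/2$, and the second is at least $1/6$ otherwise.
So one of its outputs is always $0$ or $1$.
\end{proof}

\subsection{Market construction and completion of the reduction}

A firm's signal will move its deliveries along a short segment. The slot of
share zero lets nonnegativity bound the signal from below, and the capacity
bounds it from above. The firm therefore needs no additional markets.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take an instance from Proposition~\ref{prop:linear}. Translate its intervals
to the form $[0,H_i]$, adjusting $\phi$. The data still come from a finite
list. Give every market the demand $p$. For a small rational $\delta>0$,
define the \emph{canonical} deliveries and the capacity of firm $i$ by
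\[
 \bar q_{ij}(z_i)=w_{ij}Q_0+\delta c_{ij}z_i\quad(0\leq z_i\leq H_i),
 \qquad D_i=\sum_j\bar q_{ij}(H_i).
\]
Fix a market $j_0$ in which the firm has share zero, and put
$\zeta_i=q_{ij_0}/(\delta c_{ij_0})$. With $m_{ij}=p(Q_0)-w_{ij}Q_0t_0$, its
cost is
\[
 C_i(q_i)=\sum_jm_{ij}q_{ij}
 +\delta^2t_0\Bigl(\frac{R_i}2\zeta_i^2+\phi_i\zeta_i\Bigr)
 +W\sum_j\bigl(q_{ij}-\bar q_{ij}(\zeta_i)\bigr)^2 ,
\]
where $W$ is a large constant. This quadratic is strongly convex. Fill each
vacant slot of share $w>0$ with a new firm that serves only that market. Give
it capacity $wQ_0$, canonical delivery $wQ_0$, and cost $W(q-wQ_0)^2$. We call
the terms containing $W$ \emph{penalties}. The game has at most $h$ firms per
market and at most $k$ markets per firm.

At a canonical profile the penalties vanish and $Q_j=Q_0+\delta X_j$. The
number $m_{ij}$ is the marginal revenue at $z=0$. So~\eqref{eq:jac}
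and~\eqref{eq:M} give
\begin{equation}\label{eq:taylor}
 -\frac{\partial}{\partial z_i}\pi_i(\bar q(z))=\delta^2t_0\bigl(F_i(z)+O(\delta)\bigr).
\end{equation}
Fix $\delta$ so that the $O(\delta)$ term is at most $\xi/4$ in absolute
value. Let $s=\xi/(4\max\{1,\max_iM_{ii}\})$, with the maximum taken over the
finite list. Suppose $z$ is not a $\xi$-solution. Then some firm can move its
signal by $s$ within its interval, against the sign of $F_i$, with
$|F_i|\geq3\xi/4$ throughout. By~\eqref{eq:taylor} it gains at least
$g=\delta^2t_0s\xi/2$.

Put $\eps=\min\{1,g/2\}$, and let $q$ be any additive $\eps$ equilibrium.
Without penalties, each profit is bounded and Lipschitz in the at most $hk$
deliveries on which it depends. The bounds are independent of $W$ and of the
circuit. A firm can remove its penalty by playing canonically, so every
penalty at $q$ is $O(1)$. Hence
$|q_{ij}-\bar q_{ij}(\zeta_i)|=O(W^{-1/2})$, and likewise for the added firms.
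Nonnegativity gives $\zeta_i\geq0$, and the capacity gives
$\zeta_i\leq H_i+O(W^{-1/2})$.

Set $z_i=\min\{\zeta_i,H_i\}$. Then $\|q-\bar q(z)\|_\infty=O(W^{-1/2})$. At
$q$, a canonical deviation increases the unpenalized profit by at most $\eps$.
At $\bar q(z)$ it therefore gains at most $\eps+O(W^{-1/2})$, which is less
than $g$ for a large constant $W$. So $z$ is a $\xi$-solution. Both the
construction and the decoding take polynomial time.
\end{proof}

The last assertions of Theorem~\ref{thm:main} are Lemma~\ref{lem:compare}. We
can now read off the table.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Facts (K1) and (K2) give polynomial time for $h=1$, for $r\leq3$, for $r=4$
with $h\leq3$, and for $r=5$ with $h\leq2$. Fact (K3) covers $k=1$, and
Theorem~\ref{thm:path} covers $h=k=2$. For $r=4$, $k=2$, and $h\leq23$, use
Theorem~\ref{thm:main}(a) and $4<\ks(23,2)$.

Lemmas~\ref{lem:compare} and~\ref{lem:quartic} give
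\[
 \ks(24,2)<4,\qquad\ks(4,3)<4,\qquad\ks(3,2)<6,\qquad\ks(2,3)=6<9 .
\]
With the demands in (K1), Theorem~\ref{thm:main}(b) proves hardness for
$(r,h,k)=(4,24,2)$, $(4,4,3)$, $(5,3,2)$, and $(6,2,3)$. Every remaining class
contains one of these four.
\end{proof}

\section{A dynamic program for paths and cycles}\label{sec:path}

Let $h=k=2$. The deliveries in each component of the access graph form a path
or a cycle, and $G_e$ depends only on $q_e$ and its two neighbors. On a path,
positive weights on the firms make $G$ monotone near any given point. The
weights depend on the point, so we must first locate the equilibrium coarsely.
We do this by solving all shorter intervals with boundary values on a grid.
Below, an exponentially small or large quantity is one of size
$2^{\mp\poly(\cL,b)}$.

\paragraph{Reduction to a box.}
Replace $p_j(Q)$ by $p_j(Q)-\tau Q$ for an exponentially small $\tau>0$, so
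that $t_j\geq\tau$. Replace each capacity constraint by the bounds
$0\leq q_{ij}\leq D_i$ and the additional convex cost $W(S_i-D_i)_+^2$, with
$W$ exponentially large. Now let $G$ refer to this game. It has an
exponentially bounded Lipschitz constant.

At an equilibrium, a firm with $S_i>D_i$ has a positive delivery. So
$2W(S_i-D_i)$ is at most a bound on its unpenalized marginal profits.
Deviations within $K_i$ pay no penalty. It therefore suffices to approximate
an equilibrium of the new game to exponentially small distance, and then trim
each firm's excess. The same holds if a linear cost coefficient is perturbed
by an exponentially small amount.

Let $J$ be an interval of deliveries other than a whole cycle, and fix the
deliveries outside $J$. A \emph{solution on $J$} is a point with
$G_e(q)(z-q_e)\geq0$ for every $e\in J$ and every $z$ in the range of $q_e$.
One exists by Brouwer's theorem. By~\eqref{eq:markov}, all $a_e$ lie in
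$[1,\bar a]$, where $\bar a=1+2r^2$. Put $m=\tau\bar a^{-d-1}/2$.

\begin{lemma}[Local weights]\label{lem:weights}
If $q$ and $q'$ agree outside $J$, there are weights
$\omega_e\in[\bar a^{-d},1]$ with
\[
 \sum_{e\in J}\omega_e(q_e-q_e')\bigl(G_e(q)-G_e(q')\bigr)\geq m\|q-q'\|_2^2 .
\]
Suppose each $a_e$ varies by at most $1/(4\bar a)$ on a sub-box. Then one
choice of weights, computable from any point of that box, works for all pairs
in it.
\end{lemma}
\begin{proof}
Put $x=q-q'$ and integrate~\eqref{eq:jac} along the segment. The revenue part
of $G_e(q)-G_e(q')$ is $\hat t_j(x_e+\hat a_eX_j)$. Here $\hat t_j\geq\tau$,
and $\hat a_e$ is a weighted average of $a_e$ on the segment. Take reference
values $\tilde a_e\in[1,\bar a]$ within $1/(4\bar a)$ of $\hat a_e$. For the
first claim use $\tilde a_e=\hat a_e$. For the second use the values at any
point of the box.

Since $J$ is a path, we can choose weights with maximum one such that
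$\omega_e$ is constant within each firm and $\omega_e\tilde a_e$ is constant
within each market. Costs then contribute nonnegatively, by convexity. Market
$j$ contributes $\omega_e\tilde a_e\hat t_j$ times
\[
 \sum_e\frac{x_e^2}{\tilde a_e}+X_j^2
 +X_j\sum_e\Bigl(\frac{\hat a_e}{\tilde a_e}-1\Bigr)x_e
 \geq\Bigl(\frac1{\bar a}-\frac2{4\bar a}\Bigr)\sum_ex_e^2 .\qedhere
\]
\end{proof}

The solution $q^*$ on $J$ is therefore unique. It depends on the boundary
values with an exponentially bounded Lipschitz constant.

The lemma also gives a comparison test. Fix $e\in J$ and a trial value $g$.
Let $y$ have $y_e=g$ and solve the two subintervals of $J$ on either side of
$e$. Apply the lemma to $y$ and $q^*$. Every term other than that of $e$ is
nonpositive, and $(g-q_e^*)G_e(q^*)\geq0$. Hence
\begin{equation}\label{eq:test}
 (g-q_e^*)\,G_e(y)\geq m\,(g-q_e^*)^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
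Put $\delta=1/(200r^4\bar a)$, and let $\eta>0$ be exponentially small. On the
range of each delivery choose a rational grid that contains both endpoints,
with a gap of at most $\eta+\delta g$ after each point $g$. Polynomially many
points suffice.

First consider a path. For every interval $J$ and every choice of grid values
at its neighbors, we compute the solution on $J$ to a fixed exponentially
small error. There are polynomially many such problems, and we treat them in
order of increasing length.

To solve one of them, take each $e\in J$ and each grid value $g$ of $q_e$. The
point $y$ in~\eqref{eq:test} is given by two entries already computed. So we
can evaluate $G_e(y)$ with error below $m\eta/2$. By~\eqref{eq:test}, the
computed sign is that of $g-q_e^*$ whenever $|g-q_e^*|\geq\eta$. Let $g^-$ be
the last grid point with a negative computed value, or zero if there is none.
Let $g^+$ be the next grid point, or $g^-$ if there is none. Then
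$q_e^*\in[g^--\eta,\,g^++\eta]$.

Intersect these intervals with the ranges of the deliveries. This gives a box
containing $q^*$. At each point $q$ of the box, the side for delivery $f$ has
length at most $4\eta+\delta q_f$. By~\eqref{eq:markov},
$q_f|\partial a_e/\partial q_f|\leq10r^4$. The derivative itself is
exponentially bounded because $t_j\geq\tau$. Each $a_e$ depends on at most two
deliveries, so for small $\eta$ it varies by at most $1/(4\bar a)$ on the box.

By Lemma~\ref{lem:weights}, the map $(\omega_eG_e)_{e\in J}$ is strongly
monotone on the box with modulus $m$. The point $q^*$ solves its variational
inequality. A point with gap $\xi$ is within $\sqrt{\xi/m}$ of $q^*$, so (K2)
gives the required accuracy. Only signs pass from one entry to the next.
Errors and bit lengths therefore do not accumulate.

For a cycle, fix one delivery $q_e=g$ and solve the remaining path as above,
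using $g$ as the only grid value for $e$. The resulting value of $G_e$ is a
function of $g$ with an exponentially bounded Lipschitz constant, and we can
evaluate it to exponentially small error. Either an endpoint of the range
satisfies the equilibrium condition for $e$ approximately, or the function
changes sign and bisection finds an approximate zero. In both cases we have
approximated an equilibrium of a game in which one linear cost coefficient is
perturbed by an exponentially small amount. This suffices by the reduction to
a box.
\end{proof}

\section{Open questions}

For $k<h$, can an equilibrium be computed in $\poly(\cL,b)$ time when the
curvature reaches exactly $\ks(h,k)$? Our Newton estimate degenerates there.
The question would disappear if these thresholds were transcendental, since
the supremum of the curvature of a rational polynomial is algebraic.

The tolerance in Theorem~\ref{thm:main}(b) comes from compactness arguments
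and is not explicit. How must it shrink as the curvature approaches the
threshold? It would also be useful to know whether the algorithm of
Section~\ref{sec:alg} extends from quadratic costs to arbitrary convex costs.

\begin{thebibliography}{99}
\small
\bibitem{ABHMS14} M.~Abolhassani, M.~Bateni, M.~Hajiaghayi, H.~Mahini, and
A.~Sawant. Network Cournot competition. In \emph{WINE}, 2014.
\bibitem{AFSZ} I.~Anagnostides, G.~Farina, T.~Sandholm, and B.~H. Zhang. A
polynomial-time algorithm for variational inequalities under the Minty
condition. arXiv:2504.03432.
\bibitem{BEI19} K.~Bimpikis, S.~Ehsani, and R.~\.Ilk{\i}l{\i}\c{c}. Cournot
competition in networked markets. \emph{Management Science}, 65, 2019.
\bibitem{BE95} P.~Borwein and T.~Erd\'elyi. \emph{Polynomials and Polynomial
Inequalities}. Springer, 1995.
\bibitem{CPY17} X.~Chen, D.~Paparas, and M.~Yannakakis. The complexity of
non-monotone markets. \emph{Journal of the ACM}, 64, 2017. arXiv:1211.4918.
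\bibitem{DFHM24} A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos.
Pure-Circuit: Tight inapproximability for PPAD. \emph{Journal of the ACM}, 71,
2024. arXiv:2209.15149.
\bibitem{GS12} B.~G\"artner and M.~Sprecher. A polynomial-time algorithm for
the tridiagonal and Hessenberg P-matrix linear complementarity problem.
\emph{Operations Research Letters}, 40, 2012. arXiv:1112.0217.
\bibitem{HM26} M.~Hajiaghayi and M.~Mahdavi. Sharp complexity thresholds for
network Cournot competition. arXiv:2611.24931, 2026.
\bibitem{HLP} G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
\emph{Inequalities}. Cambridge University Press, second edition, 1952.
\bibitem{Harks26} T.~Harks. Monotonicity, uniqueness and Frank--Wolfe dynamics
in atomic splittable congestion games. arXiv:2607.17684, 2026.
\bibitem{KMNY91} M.~Kojima, N.~Megiddo, T.~Noma, and A.~Yoshise. \emph{A
Unified Approach to Interior Point Algorithms for Linear Complementarity
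Problems}. Lecture Notes in Computer Science 538, Springer, 1991.
\bibitem{NN94} Y.~Nesterov and A.~Nemirovskii. \emph{Interior-Point Polynomial
Algorithms in Convex Programming}. SIAM, 1994.
\bibitem{Turgut07} S.~Turgut. Catalytic transformations for bipartite pure
states. \emph{Journal of Physics A}, 40, 2007.
\end{thebibliography}
\end{document}
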